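# Diagonalizing compact operators over finite W\*-algebras by completing a flag

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manuilov proved that an injective positive compact operator on the dual standard Hilbert module over a finite W\*-algebra has an orthonormal basis of eigenvectors with decreasing eigenvalues. We give a short proof. A nested-intervals argument inserts a projection of each integer dimension into the chain of spectral projections. The eigenvectors, their completeness, and the order and decay of the eigenvalues are then read off from the resulting flag. Beyond the spectral theorem and polar decomposition, the proof uses only the centre-valued trace and the comparison theorem for projections.

## 1. Introduction

Let $A$ be a finite W\*-algebra with centre $Z$, and let $H_A=\ell^2(A)$ be the standard right Hilbert $A$-module. Its dual $H_A^*$ consists of the sequences $x=(a_i)$ in $A$ for which the partial sums of $\sum a_i^*a_i$ are bounded. The inner product is the strongly convergent sum $\langle (a_i),(b_i)\rangle=\sum a_i^*b_i$ (see [P], [FM]). An operator on $H_A^*$ is *compact* if it is a norm limit of finite sums of operators $\theta_{x,y}=x\langle y,\cdot\rangle$ with $x,y\in H_A^*$. This includes the extensions of compact operators on $H_A$.

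Following [M1], a *basis* is a sequence $(x_n)$ in $H_A^*$ such that $\langle x_i,x_j\rangle=\delta_{ij}1$ and the inner product identifies $H_A^*$ with the dual of the module generated by the $x_n$.

**Theorem 1** (Manuilov). *Let $K$ be a positive compact operator on $H_A^*$ with $\operatorname{Ker}K=0$. There are a basis $(x_n)$ and positive elements $\lambda_n\in A$ such that*
$$Kx_n=x_n\lambda_n,\qquad \|\lambda_n\|\to0 .$$
*Moreover, there are central elements $c_n\in Z$ with*
$$\lambda_1\ge c_1\ge\lambda_2\ge c_2\ge\cdots .$$
*In particular, $u^*\lambda_nu\ge v^*\lambda_{n+1}v$ for all unitaries $u,v\in A$.*

### Previous work

Kadison [K] diagonalized normal matrices over von Neumann algebras by constructing equivalent projections in maximal abelian subalgebras, type by type. Heunen and Reyes [HR] extended this to AW\*-algebras. For commutative coefficients and Hilbert–Schmidt operators, there is a spectral theorem whose proof follows the Hilbert space one [EHK, Theorem 4.1].

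Theorem 1 is [M1, Theorem 4.1], together with the ordering and decay established in its proof. There $A$ is assumed to have a faithful normal finite trace and a direct integral decomposition into factors. Frank and Manuilov [FM, Proposition 3] state the diagonalization theorem for all finite $A$ and all compact operators on $H_A^*$, and use it to treat general W\*-algebras. For its proof they refer to [M1]. The subject is surveyed in [MT, Chapter 6]. The simplest previous proof of Theorem 1 known to me is the one in [M1].

### What is new

Manuilov constructs one eigenvector by a fibrewise spectral cut, shows that its orthogonal complement is again isomorphic to $H_A^*$, and repeats. He then proves that the process exhausts the module.

Here we keep the operator and the module fixed and enlarge the family of spectral projections, using a single lemma (Lemma 2). In the enlarged family, inclusion is decided by dimension. This removes the following parts of [M1].

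| Ingredient of [M1] | In this proof |
|---|---|
| The complement of a finitely generated projective submodule is isomorphic to $H_A^*$ (Theorem 2.1 and 2.2–2.4, the paper's main technical result) | Not needed |
| Direct integrals and measurability of the spectral cuts (Lemmas 4.3, 4.4) | Two monotone sequences of projections |
| Decay and completeness (Lemma 4.6, Proposition 2.5) | One comparison of dimensions |

We use neither Kadison's theorem nor type decomposition, and we make no separability or σ-finiteness assumption.

Two ideas are kept from [M1]: the spectral projections of $K$ away from zero have finite dimension, and a projection of prescribed dimension can be fitted between a smaller and a larger one. Obtaining eigenvectors from equivalent projections that commute with the operator goes back to [K]. Refining a spectral resolution to a complete flag is a familiar device in finite factors.

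Section 2 recalls standard facts, and Sections 3 and 4 prove Theorem 1. Section 5 is not needed for that proof. It recovers Manuilov's uniqueness statement and shows that, apart from the ordering, neither positivity nor injectivity is necessary.

## 2. Standard facts

**Matrices.** Represent $A$ as a von Neumann algebra on a Hilbert space $\mathcal H$. Let $M=A\mathbin{\bar\otimes}B(\ell^2)$ be the von Neumann algebra of bounded operators on $\mathcal H^\infty=\mathcal H\oplus\mathcal H\oplus\cdots$ with matrix entries in $A$. Its centre is $Z$, acting diagonally. Let $E_n\in M$ be the projection onto the first $n$ summands.

The elements of $H_A^*$ are the bounded columns $\mathcal H\to\mathcal H^\infty$ with entries in $A$. We have $\langle x,y\rangle=x^*y$ and $\theta_{x,y}=xy^*\in M$. Left multiplication represents $M$ faithfully, hence isometrically, on $H_A^*$. Every compact operator $K$ is therefore an element of $M$. If $\operatorname{Ker}K=0$ in $H_A^*$, then $K$ is injective on $\mathcal H^\infty$, because $K$ annihilates each column of its kernel projection.

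An orthonormal sequence $(x_n)$ is a basis exactly when $\sum x_nx_n^*=1$ strongly. Indeed, in that case the matrix with columns $x_n$ is a unitary of $M$ carrying the standard basis to $(x_n)$. Otherwise $1-\sum x_nx_n^*$ has a nonzero column, and this column is orthogonal to every $x_n$.

**Dimension.** Write $Z=L^\infty(\Omega)$. Subsets of $\Omega$ are measurable and taken modulo null sets. A relation holds *on $S$* if it holds after multiplication by the central projection $1_S$, and *off $S$* if it holds on the complement. This is only notation for central projections.

Let $T:A\to Z$ be the centre-valued trace. It is positive, unital, faithful, normal and $Z$-linear, and $T(a^*a)=T(aa^*)$ [T, Theorem V.2.6]. The *dimension* of a projection $P\in M$ is the function
$$d(P)=\sum_iT(P_{ii}):\ \Omega\to[0,\infty].$$
Write $\sim$ and $\precsim$ for Murray–von Neumann equivalence and subequivalence.

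**(D1)** The function $d$ is countably additive on orthogonal projections, vanishes only at $0$, and agrees on equivalent projections. Also $d(1_SP)=1_Sd(P)$, $d(E_n)=n$ and $d(1)=\infty$.

**(D2)** If $d(P)$ is finite and $d(P)\le d(Q)$, then $P\precsim Q$. If moreover $d(P)=d(Q)$, then $P\sim Q$.

Fact (D1) follows from the properties of $T$ by rearranging nonnegative series. For (D2), the comparison theorem [T, Theorem V.1.8] gives a set $S$ with $P\precsim Q$ on $S$ and $Q\sim Q'\le P$ off $S$. Off $S$ we have $d(P-Q')=0$, so $Q'=P$ there. Hence $P\sim P'\le Q$ for some $P'$. If the dimensions agree, then $d(Q-P')=0$ and $P'=Q$.

As for any measure, countable additivity makes $d$ continuous along increasing sequences. It is continuous along a decreasing sequence on the set where some term has finite dimension.

## 3. Completing a flag

Call two projections $P,Q\in M$ *nested* if $P\le Q$ on some set $S$ and $Q\le P$ off $S$. Nested projections commute. For nested projections of finite dimension, inclusion is decided by dimension:
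$$P\le Q\quad\text{on the set }\{d(P)\le d(Q)\}.\tag{$\star$}$$
Indeed, on the part of this set outside $S$, the difference $P-Q$ is a projection of dimension zero. The rule remains true, trivially, if $P$ or $Q$ is replaced by $1$.

A *flag* is a countable set of pairwise nested projections of finite dimension.

**Lemma 2.** *Let $\mathcal F=\{Q_1,Q_2,\dots\}$ be a flag and $n$ a positive integer. There is a projection $P$ with $d(P)=n$ such that $\mathcal F\cup\{P\}$ is a flag.*

*Proof.* We go through the list, keeping the best lower and upper bounds found so far. Start with $L_0=0$ and $R_0=1$, and put
$$
\begin{aligned}
L_k&=Q_k\ \text{ on }\{d(L_{k-1})<d(Q_k)\le n\}, & L_k&=L_{k-1}\ \text{ elsewhere},\\
R_k&=Q_k\ \text{ on }\{n<d(Q_k)<d(R_{k-1})\}, & R_k&=R_{k-1}\ \text{ elsewhere}.
\end{aligned}
$$
Then $d(L_k)\le n<d(R_k)$. On each set of some finite partition of $\Omega$, the projections $L_k$ and $R_k$ agree with members of $\mathcal F\cup\{0,1\}$. So $(\star)$ applies to them too, and gives
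$$L_{k-1}\le L_k\le R_k\le R_{k-1},$$
$$Q_k\le L_k\ \text{ on }\{d(Q_k)\le n\},\qquad R_k\le Q_k\ \text{ elsewhere}.\tag{1}$$

Let $L=\sup L_k$ and $R=\inf R_k$. Then $L\le R$, and by continuity of $d$,
$$d(L)\le n\le d(R).$$
For the second inequality, note that on the set where no $d(R_k)$ is finite, every $R_k$ equals $1$, and hence so does $R$.

By (D2), $L\sim L'\le E_n$ for some $L'$. Since $d(E_n-L')=n-d(L)\le d(R-L)$, (D2) also gives $E_n-L'\sim C\le R-L$ for some $C$. Put $P=L+C$. Then $d(P)=n$ and $L\le P\le R$. By (1), $P$ is nested with every $Q_k$. ∎

## 4. Proof of Theorem 1

For $t>0$ let $q_t=\chi_{(t,\infty)}(K)\in M$. By the spectral theorem,
$$K=\int_0^\infty q_t\,dt=\lim_{k\to\infty}\frac1k\sum_{j\ge1}q_{j/k}\quad\text{in norm}.\tag{2}$$
Since $K$ is injective, $q_t\uparrow1$ as $t\downarrow0$.

**Step 1: each $q_t$ has bounded dimension.** Choose $F=\sum_{i=1}^mv_iw_i^*$, with $v_i,w_i\in H_A^*$ and $m=m(t)$, such that $\|K-F\|<t$. Let $W\in M$ have rows $w_1^*,\dots,w_m^*,0,0,\dots$. If $\xi\in q_t\mathcal H^\infty$ and $W\xi=0$, then $F\xi=0$, so
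$$t\|\xi\|\le\|K\xi\|\le\|K-F\|\,\|\xi\|,$$
and $\xi=0$. The polar decomposition of $Wq_t$ therefore gives $q_t\precsim E_m$. Hence $d(q_t)\le m(t)$.

**Step 2: eigenvectors.** The chain $\{q_t:t>0\text{ rational}\}$ is thus a flag. Apply Lemma 2 repeatedly to adjoin projections $P_1,P_2,\dots$ with $d(P_n)=n$, and put $P_0=0$. By $(\star)$ we have $P_{n-1}\le P_n$. Each $P_n$ commutes with $q_t$ for rational $t$, and hence with $K$ by (2).

By (D2) there is a partial isometry from $E_1$ onto $P_n-P_{n-1}$. Its first column $x_n\in H_A^*$ satisfies
$$x_n^*x_n=1,\qquad x_nx_n^*=P_n-P_{n-1}.$$
So the $x_n$ are orthonormal. With $\lambda_n=x_n^*Kx_n\ge0$ we get
$$Kx_n=Kx_nx_n^*x_n=x_nx_n^*Kx_n=x_n\lambda_n .$$

**Step 3: completeness and decay.** For rational $t>0$ and $n\ge m(t)$, rule $(\star)$ gives $q_t\le P_n$. Hence $\sum x_nx_n^*=\sup P_n=1$, and $(x_n)$ is a basis. For the same $n$,
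$$\|\lambda_{n+1}\|\le\|K(1-P_n)\|\le\|K(1-q_t)\|\le t .$$
Thus $\|\lambda_n\|\to0$.

**Step 4: order.** Fix $n$, and let $z_t\in Z$ be the indicator of $\{d(q_t)>n\}$. For rational $t>0$, rule $(\star)$ says
$$P_n\le q_t\ \text{ on }\{z_t=1\},\qquad q_t\le P_n\ \text{ on }\{z_t=0\}.\tag{3}$$
Since $P_nx_n=x_n$ and $P_nx_{n+1}=0$, it follows that
$$x_{n+1}^*q_tx_{n+1}\le z_t\le x_n^*q_tx_n .$$
The function $t\mapsto z_t$ is decreasing and vanishes for $t\ge\|K\|$, so it is Riemann integrable in norm. Taking Riemann sums as in (2) gives
$$\lambda_{n+1}\le c_n\le\lambda_n,\qquad\text{where } c_n=\int_0^\infty z_t\,dt\in Z .$$
This proves Theorem 1. ∎

## 5. Complements

### Uniqueness of the eigenvalues

The following is [M1, Proposition 4.7]. Its proof uses two more textbook facts.

- Projections whose central supports are not orthogonal have nonzero equivalent subprojections [T, Lemma V.1.7].
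- In a finite von Neumann algebra, equivalent projections have equivalent complements, and so are unitarily equivalent [T, Proposition V.1.38].

**Proposition 3.** *In Theorem 1, suppose that $(y_n)$ is another basis, that $Ky_n=y_n\mu_n$, and that $u^*\mu_nu\ge\mu_{n+1}$ for all $n$ and all unitaries $u\in A$. Then each $\mu_n$ is unitarily equivalent in $A$ to the element $\lambda_n$ constructed above.*

*Proof.* Fix $n$ and put $P_n'=\sum_{i\le n}y_iy_i^*$, so that $d(P_n')=n$. For $t>0$ we have $q_t=\sum_iy_if_iy_i^*$, where $f_i=\chi_{(t,\infty)}(\mu_i)$.

If $i<j$, the central supports of $1-f_i$ and $f_j$ are orthogonal. Otherwise there would be a nonzero projection $e\le f_j$ and a unitary $u\in A$ with $ueu^*\le1-f_i$. Then $e\mu_je\le eu^*\mu_iue\le te$, which is impossible for $0\ne e\le f_j$.

Consequently $P_n'\le q_t$ on the central support of $\sup_{j>n}f_j$, and $q_t\le P_n'$ off it. So $P_n'$ and $q_t$ are nested, and (3) holds for $P_n'$ as well as for $P_n$.

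Let $G=P_n\wedge P_n'$. By (3), for rational $t>0$,
$$q_t(P_n-G)=z_t(P_n-G),\qquad q_t(P_n'-G)=z_t(P_n'-G).$$
By (D2) there is a partial isometry $v\in M$ from $P_n-G$ onto $P_n'-G$. It satisfies $q_tv=z_tv=vq_t$, so it commutes with $K$. Thus $G+v$ implements $P_n\sim P_n'$ in the von Neumann algebra $N=M\cap\{K\}'$.

The same holds for $n-1$. Transport $P_{n-1}$ by $G+v$ into the finite algebra $P_n'NP_n'$ and take complements there. This gives $w\in N$ with $w^*w=x_nx_n^*$ and $ww^*=y_ny_n^*$. Then $u=y_n^*wx_n$ is a unitary in $A$, and
$$\mu_nu=y_n^*Kwx_n=y_n^*wKx_n=u\lambda_n.\qquad∎$$

### Operators that are not positive or not injective

For such operators, [M1, end of Section 4] and [FM] allow the inner products $\langle x_n,x_n\rangle$ to be proper projections. If no ordering is required, Lemma 2 shows that this is unnecessary.

**Proposition 4.** *Every compact normal operator $K$ on $H_A^*$ has a basis $(x_n)$ with $Kx_n=x_n\lambda_n$, where $\lambda_n\in A$ and $\|\lambda_n\|\to0$.*

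*Proof.* Let $r\in M$ be the kernel projection of $K$, and let $r_j$ be the range projection of $rE_j$. Then $r_j\precsim E_j$, $r_j\uparrow r$ and $Kr_j=r_jK=0$. Put
$$B_0=0,\qquad B_j=r_j+\chi_{(1/j,\infty)}(|K|)\quad(j\ge1).$$
These projections commute with $K$, increase to $1$, and satisfy $\|K(1-B_j)\|\le1/j$ for $j\ge1$. Each has bounded dimension, by Step 1 applied to $|K|$.

Choose a self-adjoint $h$ that generates the same von Neumann algebra as $K$. For example, take $h=\varphi(K)$ with $\varphi$ a Borel isomorphism of $\mathbb C$ onto $[0,1]$. The projections
$$B_{j-1}+(B_j-B_{j-1})\chi_{(t,\infty)}(h),\qquad j\ge1,\ t\in\mathbb Q,$$
form a chain of projections of finite dimension that contains every $B_j$. A projection commuting with this chain commutes with each $\chi_{(t,\infty)}(h)$, $t\in\mathbb Q$, and hence with $K$. Now repeat Steps 2 and 3 with this flag, using $B_j$ in place of $q_t$ in Step 3. ∎

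### The kernel hypothesis

For $K\in M$ it suffices to check $\operatorname{Ker}K=0$ on $H_A$ (compare [M1, Lemma 3.4]). This follows from the usual Egorov argument.

Suppose $Kx=0$ with $0\ne x=(a_i)\in H_A^*$. Choose a normal tracial state $\tau$ on $A$ and $\varepsilon>0$ with $\tau(x^*x)>\varepsilon\|x\|^2$. For $j\ge1$, choose a tail $b_j=\sum_{i>k_j}a_i^*a_i$ with $\tau(b_j)\le4^{-j}\varepsilon$, and put
$$p=\bigwedge_j\chi_{[0,2^{-j}]}(b_j).$$
Then $\|pb_jp\|\le2^{-j}$, so $xp\in H_A$. Also $\tau(1-p)\le\sum_j2^j\tau(b_j)\le\varepsilon$, so $xp\ne0$. Thus $K$ annihilates a nonzero element of $H_A$.
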